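\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{xy} \xyoption{all}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\ba}{{\mathbf{a}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Graph monoids and the realization problem]{Graph monoids and the realization problem for exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a conical refinement monoid with order-unit, of
cardinality $\aleph_1$, which is not the monoid $V(R)$ of finitely
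generated projective modules over any exchange ring $R$. This gives a
negative answer to the unrestricted realization problem for exchange
rings. It also lowers to $\aleph_1$ the size of the known
counterexamples for von Neumann regular rings ($\aleph_2$) and for
$C^*$-algebras of real rank zero ($\aleph_3$). The monoid is a directed
union of monoids of finite graphs, so it is separative and
unperforated. It is not a monoid of equidecomposability types either,
and for this statement $\aleph_1$ is the least possible cardinality.
\end{abstract}
\maketitle

\section{Introduction}

Exchange rings, introduced by Warfield \cite{War} in 1972, form a
large class of rings with good decomposition properties. The class
contains the von Neumann regular rings, and the $C^*$-algebras in it
are those of real rank zero \cite[Theorem 7.2]{AGOP}. If $R$ is an
exchange ring, then the monoid $V(R)$ of isomorphism classes of
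finitely generated projective modules is a conical refinement monoid.
The \emph{realization problem} asks for a converse. It was put forward
for regular rings by Goodearl \cite{Gprob}, and it has been studied
for exchange rings and for $C^*$-algebras of real rank zero as well;
see \cite{Asurvey}, \cite{AG}, \cite{Wlift}.

Several classes of monoids are known to be realized by regular rings.
They include the positive cones of dimension groups of cardinality at
most $\aleph_1$ \cite{GH}, the graph monoids \cite{AB}, and all
finitely generated conical refinement monoids \cite{ABP}; see
\cite{ABCPV} for recent progress. In the opposite direction, Wehrung
\cite{Wmeas} found a dimension group of cardinality $\aleph_2$ whose
positive cone is not realized by any regular ring. Later \cite{Wlift}
he found one of cardinality $\aleph_3$ whose positive cone is not
realized by any $C^*$-algebra of real rank zero, although it is
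realized by an exchange ring. He also showed there that realizations
by exchange rings cannot be chosen functorially. To our knowledge, no
conical refinement monoid, of any size, was known not to come from an
exchange ring, and the case of cardinality $\aleph_1$ was open even for
regular rings. The goal of this paper is to settle both questions.

We associate with two sets $X$ and $Y$ a conical refinement monoid
$M(X,Y)$. When both sets are infinite and one of them is uncountable,
we show that $M(X,Y)$ is not isomorphic to $V(R)$ for any exchange ring
$R$ (Theorem \ref{main}). This gives a counterexample of cardinality
$\aleph_1$ for the three classes of rings at once (Corollary
\ref{aleph}). For all other $X$ and $Y$, the monoid $M(X,Y)$ is
realized by a regular algebra over any field (Theorem \ref{converse}).
In particular, we do not settle the realization problem for countable
monoids.

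Our starting point is the work of Ara, Moreno and Pardo \cite{AMP} on
the monoid $M_E$ of a graph $E$. They read the defining relations of
$M_E$ as rewriting rules, proved that these rules are confluent, and
deduced that $M_E$ is a refinement monoid. Confluence also says exactly
which differences of elements are absorbed by a given vertex. In a ring
realizing $M_E$, this restricts the Fredholm indices which can occur in
the corresponding corner. We use these restrictions to design a
commutative square of graph monoids in which a certain index is forced
to be $-1$ along one side and $0$ along the other.

The passage from a diagram which cannot be lifted to a single large
object which cannot be realized is an idea of Wehrung \cite{Wmeas},
developed in general by Gillibert and Wehrung \cite{GW}, and $M(X,Y)$
is a simple instance of their condensates. The diagrams behind the
counterexamples in \cite{Wmeas} and \cite{Wlift} are cubes of
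cancellative monoids. The index obstruction needs a failure of
cancellation, but it already appears in a square, and this accounts for
the smaller cardinality. Index arguments for regular and exchange rings
go back to Menal and Moncasi \cite{MM} and Perera \cite{Per}. We prove
the few facts of this kind that we need.

The paper is organized as follows. Section 2 recalls the basic
definitions and the results of \cite{AMP} that we use. The square and
the monoids $M(X,Y)$ are introduced in Section 3. Section 4 contains
three lemmas on exchange rings, which are applied in Section 5 to prove
the main theorem. In Section 6 we realize the remaining monoids
$M(X,Y)$ by regular algebras. Finally, Section 7 treats monoids of
equidecomposability types.

\section{Basic concepts}

All monoids are abelian. We write $m\le n$ if $n=m+m'$ for some $m'$. A
monoid $M$ is \emph{conical} if $m+n=0$ implies $m=n=0$. It is a
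\emph{refinement monoid} if, whenever $m_1+m_2=n_1+n_2$, there are
elements $z_{ij}$ with $m_i=z_{i1}+z_{i2}$ and $n_j=z_{1j}+z_{2j}$. It
is \emph{separative} if $2m=m+n=2n$ implies $m=n$, and
\emph{unperforated} if $km\le kn$, with $k\ge1$, implies $m\le n$. These
four properties pass to directed unions. An \emph{order-unit} is an
element $u$ such that every element lies below a multiple of $u$. An
\emph{order-ideal} is a submonoid $S$ such that $m\le n\in S$ implies
$m\in S$. An \emph{atom} is a nonzero element which is not a sum of two
nonzero elements.

For a ring $R$, we identify $V(R)$ with the monoid of equivalence
classes $[e]$ of idempotent matrices over $R$. If $e\in R$ is an
idempotent and $[e]=m_1+\dots+m_k$, then $e$ is a sum of orthogonal
idempotents with classes $m_1,\dots,m_k$. The functor $V$ commutes with
finite products and direct limits. For an idempotent $e\in M_n(R)$, the
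monoid $V(eM_n(R)e)$ is the order-ideal of $V(R)$ generated by $[e]$.

A unital ring $R$ is an \emph{exchange ring} if for each $b\in R$ there
is an idempotent $e\in bR$ with $1-e\in(1-b)R$. This condition is
left-right symmetric and passes to matrix rings and corners, and a
nonzero exchange ring with no nontrivial idempotents is local
\cite{War}, \cite{Nic}. We also allow non-unital exchange rings in the
sense of \cite{Aext}. All we use about them is that the corners
$eM_n(R)e$ are unital exchange rings. This holds in particular for all
regular rings and all $C^*$-algebras of real rank zero.

Let $E$ be a finite directed graph, and let $F_E$ be the free abelian
monoid on its vertices. An element of $F_E$ can be \emph{rewritten} by
replacing one occurrence of a vertex $v$ which is not a sink by the sum
of the ranges of the edges that $v$ emits. The elements obtained from
$\alpha\in F_E$ by zero or more rewritings are the \emph{descendants} of
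$\alpha$. The \emph{graph monoid} $M_E$ is the quotient of $F_E$ by the
congruence generated by rewriting. It is clearly conical. A finite
product of graph monoids is the monoid of the disjoint union of the
graphs.

\begin{theorem}[Ara, Moreno, Pardo]\label{AMP}
Let $E$ be a finite graph.
\begin{enumerate}
\item Two nonzero elements of $F_E$ are equal in $M_E$ if and only if
they have a common descendant \cite[Lemma 4.3]{AMP}.
\item $M_E$ is a separative, unperforated refinement monoid
\cite[Proposition 4.4, Theorem 6.3 and Proposition 6.4]{AMP}.
\end{enumerate}
\end{theorem}

\section{A square of graph monoids}

Consider the following monoids:
\begin{align*}
A&=\langle u,a\mid u=u+a\rangle,\\
B&=\langle p,q,r,a,c,d\mid p=p+c,\ q=q+d,\ r=r+a+c+d\rangle,\\
C&=\langle p,q,r,a\mid r=r+a\rangle,\\
D&=\langle p,q,r,c,d\mid p=p+c,\ q=q+d,\ r=r+c+d\rangle.
\end{align*}
Each of them is the monoid of a finite graph. The graph of $B$ is
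\[
\xymatrix{
p \ar@(ul,ur) \ar[r] & c & r \ar@(ul,ur)\ar[l]\ar[r]\ar[d] & d & q\ar@(ul,ur)\ar[l] \\
& & a & &
}
\]
and the graph of $D$ is obtained from it by deleting $a$.

In both $B$ and $C$ we have $p+q+r=p+q+r+a$. (In $B$, use first that
$p+q=p+q+c+d$.) Thus $u\mapsto p+q+r$ and $a\mapsto a$ define
homomorphisms $A\to B$ and $A\to C$. There are also homomorphisms
$B\to D$ and $C\to D$ which send $a$ to $0$ and every other generator to
the generator with the same name. We get a commutative square
\begin{equation}\label{square}\tag{S}
\begin{CD}
A @>>> B\\
@VVV @VVV\\
C @>>> D.
\end{CD}
\end{equation}
The image of $u$ is an order-unit in each of the four monoids.

If $N$ is one of $B$, $C$, $D$, counting the occurrences of $p$, $q$ and
$r$ gives a homomorphism $\pi\colon N\to(\Z^+)^3$. Let us call an
element of $N$ \emph{small} if its image under $\pi$ is zero.

\begin{lemma}\label{graphs}
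\begin{enumerate}
\item The small elements of $N$ form an order-ideal, which is freely
generated by those of $a,c,d$ that belong to $N$.
\item In $B$ we have $a\not\le p+q$. In $D$ we have $d\not\le p$ and
$c\not\le q$.
\item Let $\alpha$ and $\beta$ be small elements of $N$ with
$r+\alpha=r+\beta$. Then $\alpha-\beta\in\Z(a+c+d)$ if $N=B$, and
$\alpha-\beta\in\Z(c+d)$ if $N=D$.
\end{enumerate}
Here and below, differences of small elements are taken in the free
abelian group on $a,c,d$.
\end{lemma}

\begin{proof}
No rewriting starts or ends at a sum of copies of $a,c,d$. This gives
(1). For the other parts we use Theorem \ref{AMP}(1). Every descendant
of an element containing a given sink still contains that sink. No
descendant of $p+q$ contains $a$, no descendant of $p$ contains $d$, and
no descendant of $q$ contains $c$, so (2) follows. For the graph of $B$,
the descendants of $r+\alpha$ are the elements $r+\alpha+k(a+c+d)$ with
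$k\ge0$, and similarly for $r+\beta$. This proves (3) for $B$, and the
same argument applies to $D$.
\end{proof}

Now let $X$ and $Y$ be sets, and put
$T=(X\sqcup\{\infty\})\times(Y\sqcup\{\infty\})$. The letters $x$ and
$y$ will always denote elements of $X$ and $Y$. We attach a monoid
$N_t$ to each $t\in T$ by setting
\[
N_{(\infty,\infty)}=A,\qquad N_{(x,\infty)}=B,\qquad
N_{(\infty,y)}=C,\qquad N_{(x,y)}=D.
\]
If $t'$ is obtained from $t$ by replacing some coordinates, possibly
none, by $\infty$, then the square \eqref{square} provides a
homomorphism $\varphi_{t',t}\colon N_{t'}\to N_t$.

\begin{definition}\label{defM}
Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be finite, and let
$\rho\colon T\to T$ be the map which replaces a first coordinate outside
$X_0$, and a second coordinate outside $Y_0$, by $\infty$. An element
$m\in\prod_{t\in T}N_t$ is \emph{determined on} $(X_0,Y_0)$ if
\[
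m(t)=\varphi_{\rho(t),t}\bigl(m(\rho(t))\bigr)\qquad\text{for all }t\in T.
\]
These elements form a submonoid $M_{X_0,Y_0}$. We denote by $M(X,Y)$ the
union of all the submonoids $M_{X_0,Y_0}$.
\end{definition}

Since \eqref{square} commutes, $M_{X_0,Y_0}$ increases with $X_0$ and
$Y_0$. Hence the union is directed, and $M(X,Y)$ is a monoid. Every
$m\in M(X,Y)$ has the following two properties.
\begin{itemize}
\item[(F1)] Given $x$, the value $m(x,y)$ is the image of $m(x,\infty)$
under $B\to D$ for all but finitely many $y$.
\item[(F2)] Given $y$, the value $m(x,y)$ is the image of $m(\infty,y)$
under $C\to D$ for all but finitely many $x$.
\end{itemize}
Let $\bu$ and $\ba$ be the elements of $M_{\emptyset,\emptyset}$ whose
values at $(\infty,\infty)$ are $u$ and $a$. Then $\bu=\bu+\ba$.

\begin{proposition}\label{properties}
$M(X,Y)$ is a directed union of monoids of finite graphs. It is a
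conical, separative, unperforated refinement monoid with order-unit
$\bu$, and its cardinality is $\max\{\aleph_0,|X|,|Y|\}$.
\end{proposition}

\begin{proof}
Restriction to the finite set $\rho(T)$ gives an isomorphism
\begin{equation}\label{product}
M_{X_0,Y_0}\cong\prod_{t\in\rho(T)}N_t .
\end{equation}
So $M_{X_0,Y_0}$ is the monoid of a finite graph, and $\bu$ is an
order-unit in it. Now apply Theorem \ref{AMP}(2). The monoids
$M_{X_0,Y_0}$ are countably infinite and pairwise distinct, which gives
the cardinality.
\end{proof}

\section{Index}

In this section $R$ is a unital exchange ring, with Jacobson radical
$\rad(R)$. The following three lemmas are of a standard nature; compare
\cite{AGOP} and \cite{Per}.

\begin{lemma}\label{ideal}
Let $S$ be an order-ideal of $V(R)$. There is an ideal $J$ of $R$ such
that the following hold for all idempotents $e,f\in R$.
\begin{enumerate}
\item $e\in J$ if and only if $[e]\in S$.
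\item If every common lower bound of $[e]$ and $[f]$ belongs to $S$,
then $eRf\subseteq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the idempotents of $R$ whose classes
lie in $S$, and let $J$ be the inverse image of $\rad(R/I)$. An
idempotent $e\in J$ belongs to $I$, so $eR$ is a direct summand of a
finite sum $\bigoplus e_iR$ with $[e_i]\in S$. Hence $[e]\in S$, and
(1) follows.

For (2), take $b\in eRfR$. Choose an idempotent $k\in bR$ with
$1-k\in(1-b)R$. Suppose first that $b=zz'$ with $z\in eRf$ and
$z'\in R$. Then $k\in eR$, so $[k]\le[e]$. Also $k=zfz''$ for some
$z''\in R$, so $kR$ is an image of $fR$ and $[k]\le[f]$. Therefore
$k\in I$, and $1-zz'$ is right invertible modulo $I$. Since this holds
for every $z'\in R$, we conclude that $z\in J$.
\end{proof}

We regard a simple left $R$-module $W$ as a vector space over the
division ring $\End_R(W)$, so that $R$ acts by linear maps. For an
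idempotent $e\in R$, the dimension of $eW$ depends only on $[e]$.

\begin{lemma}\label{simple}
Let $\varepsilon\in R$ be an idempotent whose class is an atom of
$V(R)$. There is a simple left $R$-module $W$ such that
$\dim\varepsilon W=1$, and $eW=0$ for every idempotent $e\in R$ with
$[\varepsilon]\not\le[e]$.
\end{lemma}

\begin{proof}
The exchange ring $\varepsilon R\varepsilon$ has no nontrivial
idempotents, so it is local. Thus $\rad(R)\varepsilon$ is the only
maximal submodule of $R\varepsilon$. Put
$W=R\varepsilon/\rad(R)\varepsilon$. Then
$\varepsilon W\cong\operatorname{Hom}_R(R\varepsilon,W)\cong\End_R(W)$.
If $eW\ne0$, then $Re$ maps onto $W$. A lifting $Re\to R\varepsilon$ of
this map is surjective, so it splits and $[\varepsilon]\le[e]$.
\end{proof}

A linear map is \emph{Fredholm} if its kernel and cokernel have finite
dimension. Its \emph{index} is the dimension of the kernel minus that of
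the cokernel, and it is additive under composition. Given idempotents
$e,f\in R$ and $s\in fRe$, we write $\ind_W(s)$ for the index of
$s\colon eW\to fW$, when this map is Fredholm. We say that $s$ is
\emph{invertible modulo} an ideal $J$ if there is $s'\in eRf$ such that
$e-s's$ and $f-ss'$ belong to $J$.

\begin{lemma}\label{defect}
Let $s\in fRe$ be invertible modulo $J$. There are idempotents
$e_1,f_1\in J$ such that $[e]+[f_1]=[f]+[e_1]$, and such that
\[
\ind_W(s)=\dim e_1W-\dim f_1W
\]
for every simple module $W$ for which both dimensions are finite.
\end{lemma}

\begin{proof}
Let $s'$ be as above. Since $eRe$ is an exchange ring, there is an
idempotent $e_0=vs's$, with $v\in eRe$, such that
$e-e_0\in eRe(e-s's)\subseteq J$. Put $w=e_0vs'\in eRf$. Then $ws=e_0$
and $wsw=w$, so $f_0=sw$ is an idempotent of $fRf$ equivalent to $e_0$.
Modulo $J$ we have
\[
f_0\equiv swss'=se_0s'\equiv ss'\equiv f .
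\]
Set $e_1=e-e_0$ and $f_1=f-f_0$. These idempotents lie in $J$ and
satisfy $[e]+[f_1]=[f]+[e_1]$. Finally, $s$ maps $e_0W$ bijectively onto
$f_0W$, with inverse $w$. These subspaces have complements $e_1W$ in
$eW$ and $f_1W$ in $fW$, and the formula follows.
\end{proof}

We call $e_1$ and $f_1$ \emph{defect idempotents} of $s$. They are
chosen independently of $W$, and this will allow us to compare indices
on different simple modules.

\section{Non-realizability}

\begin{theorem}\label{main}
Let $X$ and $Y$ be infinite sets, at least one of which is uncountable.
Then there is no exchange ring $R$ with $V(R)\cong M(X,Y)$.
\end{theorem}

\begin{proof}
Write $M=M(X,Y)$, and suppose that $V(R)=M$ for an exchange ring $R$.
Passing to the corner of a matrix ring given by an idempotent of class
$\bu$, we can assume that $R$ is unital and $[1]=\bu$. Since
$\bu=\bu+\ba$, there are $g,h\in R$ with
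\[
hg=1\qquad\text{and}\qquad[1-gh]=\ba .
\]
We will compute an index of a compression of $g$ in two ways.

\smallskip

\emph{Step 1: Ideals and simple modules.} For $t\in T$ with
$t\neq(\infty,\infty)$, the elements $m\in M$ such that $m(t)$ is small
form an order-ideal. Let $J_t$ be the corresponding ideal given by Lemma
\ref{ideal}. It has the following properties, for idempotents
$e,f\in R$.
\begin{itemize}
\item[(J1)] $e\in J_t$ if and only if $[e](t)$ is small.
\item[(J2)] If $[e](t)=r$ and $[f](t)\le p+q$, then $eRf$ and $fRe$ are
contained in $J_t$.
\end{itemize}
Indeed, applying $\pi$ shows that every common lower bound of $r$ and
$p+q$ is small. By (J1) we have $1-gh\in J_t$. If $[e](t)=r$ and
$[1-e](t)=p+q$, then $e$ is central modulo $J_t$ by (J2). So we also
have:
\begin{itemize}
\item[(J3)] If $[e](t)=r$ and $[1-e](t)=p+q$, then $ege\in eRe$ is
invertible modulo $J_t$.
\end{itemize}

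Now let $(t,v)$ be a pair of one of the forms $((x,\infty),a)$,
$((x,y),c)$, $((x,y),d)$. Let $v_t$ be the family with value $v$ at $t$
and value $0$ at all other points. It belongs to $M$; in the first case
this is because $B\to D$ sends $a$ to $0$. By Lemma \ref{graphs}(1) it
is an atom, and $v_t\le\bu$. Let $W_t^v$ be the simple module which
Lemma \ref{simple} associates with an idempotent of class $v_t$. For an
idempotent $e\in R$ we have:
\begin{itemize}
\item[(W1)] If $v\not\le[e](t)$, then $eW_t^v=0$.
\item[(W2)] If $[e](t)$ is small, then $\dim eW_t^v$ is the coefficient
of $v$ in $[e](t)$.
\end{itemize}
The first assertion is immediate. For the second, let $k$ be that
coefficient. By \eqref{product}, applied to large enough $X_0$ and
$Y_0$, we can write $[e]=kv_t+m$ in $M$ with $v\not\le m(t)$. Decompose
$e$ accordingly, and use (W1) and Lemma \ref{simple}.

\smallskip

\emph{Step 2: The side $A\to B\to D$.} Fix $x\in X$. In
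$M_{\{x\},\emptyset}\cong A\times B$ we have
\[
\bu=(u,p+q+r)=(0,r)+(0,p)+(u,q).
\]
Choose orthogonal idempotents $e_x,e_x',e_x''$ with these three classes
and with sum $1$. Their classes take the values $r,p,q$, respectively,
at $(x,\infty)$ and at every point $(x,y)$.

Put $t=(x,\infty)$. By (J3) and Lemma \ref{defect}, the element
$e_xge_x$ has defect idempotents $e_1,f_1\in J_t$. Write $\alpha=[e_1]$
and $\beta=[f_1]$. Then $\alpha(t)$ and $\beta(t)$ are small, and
$r+\alpha(t)=r+\beta(t)$ in $B$. By Lemma \ref{graphs}(3), there is
$k\in\Z$ such that
\[
\alpha(t)-\beta(t)=k(a+c+d).
\]
By (W2), the index of $e_xge_x$ on $W=W_t^a$ is $k$. On the other hand,
$1-e_x$ annihilates $W$, by (W1) and Lemma \ref{graphs}(2). So $k$ is the
index of $g$ on $W$. Now $g$ is injective on $W$, and its image has the
complement $(1-gh)W$, which has dimension $1$ by (W2). Hence $k=-1$.

By (F1), there is a finite set $Y_x\subseteq Y$ such that, for
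$y\notin Y_x$, the elements $\alpha(x,y)$ and $\beta(x,y)$ are small and
their difference is $-(c+d)$. Using (W2) and Lemma \ref{defect} again,
we get
\begin{equation}\label{minusone}
\ind_{W^c_{(x,y)}}(e_xge_x)=-1\qquad\text{for all }y\in Y\setminus Y_x .
\end{equation}

\smallskip

\emph{Step 3: The side $A\to C\to D$.} Fix $y\in Y$. Working in
$M_{\emptyset,\{y\}}\cong A\times C$, we choose in the same way
orthogonal idempotents $f_y,f_y',f_y''$ with sum $1$, whose classes take
the values $r,p,q$ at $(\infty,y)$ and at every point $(x,y)$. By (J3),
the element $f_ygf_y$ has defect idempotents in $J_{(\infty,y)}$. The
values of their classes at $(\infty,y)$ are small elements of $C$, that
is, multiples of $a$, and these are sent to $0$ in $D$. By (F2), there
is a finite set $X_y\subseteq X$ such that both classes vanish at
$(x,y)$ for $x\notin X_y$. Therefore
\begin{equation}\label{zero}
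\ind_{W^c_{(x,y)}}(f_ygf_y)=0\qquad\text{for all }x\in X\setminus X_y .
\end{equation}

\smallskip

\emph{Step 4: Choice of a point.} Suppose that $Y$ is uncountable. Take
a countably infinite subset $X'$ of $X$, choose $y$ outside the
countable set $\bigcup_{x\in X'}Y_x$, and then choose
$x\in X'\setminus X_y$. If $X$ is uncountable, interchange the roles of
$X$ and $Y$. In either case we find a point $t=(x,y)$ at which both
\eqref{minusone} and \eqref{zero} hold. From now on we drop the
subscripts $x$ and $y$ from the six idempotents, and we write $J=J_t$,
$W^c=W_t^c$ and $W^d=W_t^d$.

\smallskip

\emph{Step 5: Comparison of the two indices.} Let $i,j\in\{e,f\}$, and
let $s\in jRi$ be invertible modulo $J$. If $\alpha$ and $\beta$ are the
classes of defect idempotents of $s$ in $J$, then $\alpha(t)$ and
$\beta(t)$ are small, and $r+\alpha(t)=r+\beta(t)$ in $D$. By Lemma
\ref{graphs}(3) and (W2), the element $s$ is Fredholm on $W^c$ and on
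$W^d$, with the \emph{same} index. Denote this common index by
$\iota(s)$.

Consider the ideal
\[
H=(J\cap\Ann W^c)+(J\cap\Ann W^d)\subseteq J .
\]
We claim that $\iota(s_1)=\iota(s_2)$ whenever $s_1,s_2\in eRe$ are
invertible modulo $J$ and $s_1-s_2\in H$. Indeed, write
$s_1-s_2=n_c+n_d$ with $n_c\in J\cap\Ann W^c$ and
$n_d\in J\cap\Ann W^d$. Multiplying by $e$ on both sides, we can assume
that $n_c,n_d\in eRe$. The element $s_3=s_1-n_c=s_2+n_d$ is invertible
modulo $J$. It acts as $s_1$ on $W^c$ and as $s_2$ on $W^d$. Thus
$\iota(s_1)=\iota(s_3)=\iota(s_2)$, as claimed.

By (W1) and Lemma \ref{graphs}(2), the idempotents $e'$ and $f'$
annihilate $W^d$, while $e''$ and $f''$ annihilate $W^c$. Together with
(J2), this shows that $ef'$, $ef''$, $e'f$ and $e''f$ belong to $H$.
Hence
\[
e-f=e(1-f)-(1-e)f=ef'+ef''-e'f-e''f\in H .
\]
In particular $ef\in eRf$ and $fe\in fRe$ are invertible modulo $J$. So
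are $ege$ and $fgf$, by (J3). Modulo $H$ we have
\[
(ef)(fe)\equiv e\qquad\text{and}\qquad(ef)(fgf)(fe)\equiv ege .
\]
The claim and the additivity of the index give $\iota(ef)+\iota(fe)=0$,
and then
\[
\iota(ege)=\iota(ef)+\iota(fgf)+\iota(fe)=\iota(fgf).
\]
But $\iota(ege)=-1$ by \eqref{minusone}, and $\iota(fgf)=0$ by
\eqref{zero}. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{aleph}
There is a conical, separative, unperforated refinement monoid with
order-unit, of cardinality $\aleph_1$, which is not isomorphic to $V(R)$
for any exchange ring $R$. In particular, it is realized neither by a
von Neumann regular ring nor by a $C^*$-algebra of real rank zero. It
can be taken to be a directed union of monoids of finite graphs.
\end{corollary}

\begin{proof}
Take $|X|=\aleph_0$ and $|Y|=\aleph_1$ in Proposition \ref{properties}
and Theorem \ref{main}.
\end{proof}

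\begin{remark}
Step 5 explains the shape of the graph of $D$. The ideal $J$ is defined
through a Jacobson radical, so its elements need not act with finite
rank, and the relation $e-f\in J$ would not suffice to compare the
indices. With two sinks, the index at $r$ can be read on either of two
simple modules, and each of $p$ and $q$ is invisible on one of them.
\end{remark}

\section{Realization by regular algebras}

In this section we show that the hypothesis of Theorem \ref{main} cannot
be weakened. We first lift the four arrows of \eqref{square}
separately. We use algebras of Toeplitz operators with rational symbols,
which are close to the regular algebras of quivers in \cite{AB}.

Let $K$ be a field, let $F$ be the field of rational functions over $K$
in countably infinitely many variables, and fix a $K$-embedding
$\kappa\colon F(z)\to F$. We have $F(z)=L_+\oplus L_-$, where
$L_+=F[z]_{(z)}$ and $L_-=z^{-1}F[z^{-1}]$. Let $P_\pm$ be the
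corresponding projections, and let $F(z)$ act on itself by
multiplication.

For $\xi\in F(z)$, the operator $P_-\xi P_+$ has finite rank, because the
elements of $\xi L_+$ have poles of bounded order at $0$. So does
$P_+\xi P_-$, because the elements of $P_+(\xi L_-)$ have a common
denominator and bounded degree. It follows that the operators
\[
s=P_+\xi P_++P_-\eta P_-+s_0\qquad
(\xi,\eta\in F(z),\ s_0\text{ of finite rank})
\]
form a subalgebra $\mathcal T$ of $\End_F(F(z))$, whose quotient by the
operators of finite rank is $F(z)\times F(z)$. Write $\sigma(s)=\xi$ and
$\mathcal T_+=P_+\mathcal TP_+$, and define
\begin{align*}
Q_A&=\mathcal T_+,\\
Q_B&=\{(s_1,s_2,s_3)\in\mathcal T_+\times\mathcal T\times\mathcal T\mid
\sigma(s_1)=\sigma(s_2)=\sigma(s_3)\},\\
Q_C&=\mathcal T_+\times F(z)\times F(z),\\
Q_D&=\{(s_2,s_3)\in\mathcal T\times\mathcal T\mid\sigma(s_2)=\sigma(s_3)\}.
\end{align*}
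In each of these algebras the operators of finite rank give a regular
ideal, and the quotient is a finite product of fields. So all four are
regular \cite[Lemma 1.3]{vnrr}.

We attach idempotents to the generators of our monoids as follows. In
$Q_B$, put
\[
\varepsilon_r=(P_+,P_+,P_+),\qquad\varepsilon_p=(0,P_-,0),\qquad
\varepsilon_q=(0,0,P_-),
\]
and let $\varepsilon_a,\varepsilon_c,\varepsilon_d$ be idempotents of
rank one in the first, second and third component, respectively. In
$Q_D$ use the same idempotents with the first component deleted. In
$Q_A$ let $\varepsilon_u$ be the identity, and in $Q_C$ let
$\varepsilon_r,\varepsilon_p,\varepsilon_q$ be the identities of the
three factors. In both $Q_A$ and $Q_C$, let $\varepsilon_a$ be an
idempotent of rank one in $\mathcal T_+$.

\begin{lemma}\label{lifts}
For $N=A,B,C,D$, the rule $v\mapsto[\varepsilon_v]$ defines an
isomorphism $\gamma\colon N\to V(Q_N)$. Under these isomorphisms, each
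arrow of \eqref{square} is induced by a unital $K$-algebra homomorphism.
\end{lemma}

\begin{proof}
We treat $N=B$. The cases of $A$ and $D$ are obtained by omitting
components, and the case of $C\cong A\times\Z^+\times\Z^+$ follows from
that of $A$.

The operators $P_+zP_+$ and $P_-z^{-1}P_-$ are injective on $L_+$ and
$L_-$, with cokernels of dimension one and with left inverses
$P_+z^{-1}P_+$ and $P_-zP_-$. This gives the three defining relations
of $B$ in $V(Q_B)$, so $\gamma$ is well defined.

Let $I$ be the ideal of triples of finite rank. Then $V(I)$ is generated
by the images of $a,c,d$. Moreover $V(Q_B)/V(I)\cong V(Q_B/I)$
\cite[Proposition 1.4]{AGOP}, and this monoid is freely generated by the
images of $p,q,r$. So, given $m\in V(Q_B)$, there are a small element
$\alpha\in B$ and a sum of vertices $\lambda$ such that
$m+\gamma(\alpha)=\gamma(\lambda)$. Suppose that a sink $v$ occurs in
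$\alpha$. Then the idempotent of some vertex occurring in $\lambda$ is
nonzero in the component corresponding to $v$. That vertex is $v$ or
emits an edge to $v$, so after one rewriting we can assume that $v$
occurs in $\lambda$. Since $\gamma(v)$ is the class of a simple module,
it can be cancelled. By induction, $m$ lies in the image of $\gamma$.

Now assume that $\gamma(\lambda+\alpha)=\gamma(\lambda'+\beta)$, where
$\lambda,\lambda'$ are sums of copies of $p,q,r$, and $\alpha,\beta$ are
small. Passing to $Q_B/I$ shows that $\lambda=\lambda'$. Modulo $I$, an
equivalence between the two corresponding diagonal idempotent matrices
is given by three invertible matrices $G_p,G_q,G_r$ over $F(z)$, some
of which may be empty. Let $k_p,k_q,k_r$ be the indices of
$P_-G_pP_-$, $P_-G_qP_-$ and $P_+G_rP_+$. In each of the three
components the equivalence is a linear bijection, and it differs from
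the direct sum of the relevant operators by a map of finite rank.
Comparing indices, we obtain
\[
\beta-\alpha=k_r(a+c+d)+k_pc+k_qd .
\]
Here $k_v=0$ if $v$ does not occur in $\lambda$. The defining relations
of $B$ now give $\lambda+\alpha=\lambda+\beta$. Thus $\gamma$ is an
isomorphism.

Finally, the formula $s\mapsto(s,\sigma(s),\sigma(s))$ defines
homomorphisms $Q_A\to Q_B$ and $Q_A\to Q_C$. Let $Q_B\to Q_D$ delete the
first component, and define $Q_C\to Q_D$ by
\[
(s,\xi,\eta)\longmapsto\kappa(\sigma(s))\varepsilon_r+
\kappa(\xi)\varepsilon_p+\kappa(\eta)\varepsilon_q .
\]
These maps have the required effect on the classes of all the
idempotents $\varepsilon_v$.
\end{proof}

\begin{theorem}\label{converse}
Let $X$ and $Y$ be sets, and let $K$ be a field. The following are
equivalent.
\begin{enumerate}
\item $M(X,Y)\cong V(R)$ for some unital regular $K$-algebra $R$.
\item $M(X,Y)\cong V(R)$ for some exchange ring $R$.
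\item One of $X$ and $Y$ is finite, or both are countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{main}.
Assume (3). We choose a subset $Z\subseteq X\times Y$ and a cofinal
directed family $\mathcal C$ of pairs of finite subsets as follows. If
$X$ is finite, take $Z=X\times Y$ and all pairs $(X,Y_0)$. If $X$ is
infinite and $Y$ is finite, take $Z=\emptyset$ and all pairs $(X_0,Y)$.
Otherwise we can assume that $X=Y=\N$, and we take
$Z=\{(x,y)\mid x<y\}$ and all pairs with $X_0=Y_0=\{1,\dots,n\}$. In
each case, every $(X_0,Y_0)\in\mathcal C$ satisfies
\begin{equation}\label{closed}
X_0\times(Y\setminus Y_0)\subseteq Z\qquad\text{and}\qquad
\bigl((X\setminus X_0)\times Y_0\bigr)\cap Z=\emptyset .
\end{equation}

Put $Q_t=Q_{N_t}$, and use Lemma \ref{lifts} to lift each
$\varphi_{t',t}$ to a homomorphism $\psi_{t',t}\colon Q_{t'}\to Q_t$,
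with $\psi_{t,t}$ the identity. A choice has to be made only for
$t'=(\infty,\infty)$ and $t=(x,y)$. In that case we go through $Q_B$ if
$(x,y)\in Z$, and through $Q_C$ otherwise. For $(X_0,Y_0)\in\mathcal C$,
define a subalgebra $R_{X_0,Y_0}$ of $\prod_tQ_t$ as in Definition
\ref{defM}, with $\psi$ in place of $\varphi$. It is isomorphic to a
finite product of algebras $Q_t$, so it is regular, and
$V(R_{X_0,Y_0})\cong M_{X_0,Y_0}$.

Let $(X_0,Y_0)\le(X_1,Y_1)$ in $\mathcal C$, with associated maps
$\rho_0$ and $\rho_1$. Then
\[
\psi_{\rho_0(t),t}=\psi_{\rho_1(t),t}\circ\psi_{\rho_0(t),\rho_1(t)}
\qquad\text{for all }t\in T .
\]
This is trivial unless $t$, $\rho_1(t)$ and $\rho_0(t)$ are distinct,
and in that case it follows from \eqref{closed} for $(X_1,Y_1)$. Hence
$R_{X_0,Y_0}\subseteq R_{X_1,Y_1}$, and this inclusion induces the
inclusion $M_{X_0,Y_0}\subseteq M_{X_1,Y_1}$. The union $R$ of these
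algebras is regular, and $V(R)\cong M(X,Y)$.
\end{proof}

\section{The monoid of equidecomposability types}

Let a group $G$ act on a set $\Omega$, and let $\mathcal B$ be a
$G$-invariant ring of subsets of $\Omega$. The associated \emph{type
monoid} has generators $[E]$, for $E\in\mathcal B$, and relations
$[\emptyset]=0$, $[E\sqcup E']=[E]+[E']$ and $[\theta E]=[E]$ for
$\theta\in G$. We make the usual enlargement, replacing $\Omega$ by
$\Omega\times\N$, the group $G$ by $G\times\operatorname{Sym}(\N)$, and
$\mathcal B$ by the finite unions of sets $E\times\{n\}$. This does not
change the monoid. After it, every element is of the form $[E]$, two
sets have the same type exactly when they are equidecomposable, and
every decomposition of $[E]$ as a sum comes from a partition of $E$.

Wehrung proved that every countable conical refinement monoid is a type
monoid \cite[Chapter 4]{Wbook}, and his example in \cite{Wmeas} shows
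that this fails in cardinality $\aleph_2$. Our monoids decide the
remaining case.

\begin{theorem}\label{types}
Let $X$ and $Y$ be as in Theorem \ref{main}. Then $M(X,Y)$ is not a type
monoid. Consequently, $\aleph_1$ is the least cardinality of a conical
refinement monoid which is not a type monoid.
\end{theorem}

\begin{proof}
Suppose that $M(X,Y)$ is a type monoid. Choose $U\in\mathcal B$ of type
$\bu$, and a piecewise translation $g$ which maps $U$ injectively into
itself, with $[U\setminus gU]=\ba$. For $E\subseteq U$ in $\mathcal B$,
put
\[
\alpha_E=[gE\setminus E]\qquad\text{and}\qquad\beta_E=[E\setminus gE].
\]
Then $[E]+\alpha_E=[E\cup gE]=[E]+\beta_E$. Moreover
$\beta_E=[E\setminus gU]+\beta_E'$, where
$\beta_E'=[E\cap g(U\setminus E)]$, and both $\alpha_E$ and $\beta_E'$
are common lower bounds of $[E]$ and $[U\setminus E]$.

Given $x$, choose $E=E_x$ so that $[E]$ and $[U\setminus E]$ take the
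values $r$ and $p+q$ at $(x,\infty)$ and at all points $(x,y)$. At
$(x,\infty)$, the elements $\alpha_E$ and $\beta'_E$ are sums of copies
of $c$ and $d$, by Lemma \ref{graphs}(2). At the same point
$[E\setminus gU]$ has the value $a$, because $a$ is an atom and
$a\not\le p+q$. By Lemma \ref{graphs}(3), we get
$\beta_E-\alpha_E=a+c+d$ at $(x,\infty)$.

Given $y$, choose $E'=E'_y$ in the same way for the point $(\infty,y)$.
The values of $\alpha_{E'}$ and $\beta_{E'}$ at that point are small, so
they are multiples of $a$. By (F1), (F2) and the argument of Step 4 in
the proof of Theorem \ref{main}, there is a point $t=(x,y)$ at which
$\alpha_E$ and $\beta_E$ are small, $\beta_E-\alpha_E=c+d$, and
$\alpha_{E'}=\beta_{E'}=0$.

There is a homomorphism $D\to\Z^+\cup\{\infty\}$ sending $c$ to $1$,
sending $p$ and $r$ to $\infty$, and sending $q$ and $d$ to $0$.
Composing it with evaluation at $t$, we obtain a finitely additive
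invariant measure $\mu$ on $\mathcal B$ such that
\[
\int(1_E-1_{gE})\,d\mu=1\qquad\text{and}\qquad
\int(1_{E'}-1_{gE'})\,d\mu=0 .
\]
The values at $t$ of $[E\setminus E']$ and $[E'\setminus E]$ are common
lower bounds of $r$ and $p+q$, so these two sets have finite measure.
Subtracting the two equations and using the invariance of $\mu$, we get
\[
1=\int(1_E-1_{E'})\,d\mu-\int(1_{gE}-1_{gE'})\,d\mu=0,
\]
which is absurd. The last statement follows from Proposition
\ref{properties} and Wehrung's theorem for countable monoids.
\end{proof}

\end{document}
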